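# The flat-edge threshold and the limit law for last passage percolation in a product-type environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakhtin, Khanin, Mészáros and Voltz studied last passage percolation in the potential $B(t)F(x)$, where $B$ is a sequence of random signs and the density of $F$ has edge exponent $\kappa>-1$. They proved that the shape function has a flat edge when $\kappa>0$, and they derived a limit law for the optimal action from an unproved assumption. We prove the limit law unconditionally for every $\kappa>-1$, and we prove their assumption for $\kappa>0$. We show that there is never a flat edge when $\kappa<-1/2$. For every $\kappa\le 0$, the flat edge and the assumption both fail for a dense set of densities. Thus the condition $\kappa>0$ is sharp, contrary to their prediction.

## 1. Introduction

### The model

Call a density $\varrho$ *admissible with exponent* $\kappa>-1$ if it is even, is continuous and positive on $(-1,1)$, vanishes elsewhere, and satisfies $\varrho(x)\sim q(1-x)^\kappa$ as $x\uparrow1$ for some $q>0$. The support in [1] is $(-c,c)$; we rescale so that $c=1$.

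Let $(F(x))_{x\in\mathbb Z}$ be i.i.d. with density $\varrho$, and let $(B(t))_{t\in\mathbb Z}$ be i.i.d. fair signs independent of $F$. A *path* is a walk $\gamma$ on $\mathbb Z$ with steps in $\{0,\pm1\}$. Its *action* on the time interval $[t_0,t_1]$ is $\sum_{t_0<t\le t_1}B(t)F(\gamma(t))$. We call $\{x,x+1\}$ "the edge $x$" and put
$$d(x)=2-|F(x+1)-F(x)|,\qquad \beta=2\kappa+2,\qquad \zeta=\frac{\beta}{\beta+1}.$$

The least action of an $n$-step path from $0$ to $[\alpha n]$ is almost surely $-\Lambda(\alpha)n+o(n)$. We say that there is a *flat edge* if $\Lambda$ is linear on $[0,\alpha_0]$ for some $\alpha_0>0$.

Let $\gamma_n^*$ be any action-minimizing $n$-step path from $0$ with free endpoint, and let $A_n^*$ be its action. Let $\ell_n$ minimize $d$ over the range of $\gamma_n^*$. Let $\tau_n$ be the first time $\gamma_n^*$ visits $\{\ell_n,\ell_n+1\}$.

### Previous results

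The following results are due to Bakhtin, Khanin, Mészáros and Voltz [1]. I know of no later improvement.

* The function $\Lambda$ is continuous, even and concave, $\Lambda(0)=1$, and $s:=-\Lambda'(0+)\in(0,1]$ (Theorems 2.1 and 2.3).
* If $\kappa>0$, there is a flat edge (Theorem 2.4).
* Both $|\ell_n|$ and $n+A_n^*$ are of order $n^\zeta$ (Theorem 2.6).
* As $u\downarrow0$, $\mathbb P(d(0)\le u)\sim q_0u^\beta$, where $q_0=2q^2\mathrm{Beta}(\kappa+1,\kappa+1)/\beta$. The points $(n^{-\zeta}x,n^{1-\zeta}d(x))$ converge to a Poisson process of intensity $q_0\beta y^{\beta-1}dx\,dy$ (Lemma 3.2 and Theorem 2.7).
* The variable $n^{-\zeta}(n+A_n^*)$ has a Weibull limit (Theorem 2.8), *provided* that
$$\mathbb P(\tau_n<M|\ell_n|)\to1\quad\text{for some constant }M.\tag{A}$$

Assumption (A) was not proved for any density. The authors of [1] expected the limit law to hold for all $\kappa>-1$, and they conjectured that there is no flat edge for $\kappa$ near $-1$. They also predicted that both (A) and the flat edge hold for all $\kappa$ above some *negative* threshold.

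### New results

**Theorem 1.** For every admissible density,
$$\Big(\frac{n+A_n^*}{n^\zeta},\ \frac{\ell_n}{n^\zeta},\ n^{1-\zeta}d(\ell_n)\Big)\ \xrightarrow{\ d\ }\ \Big(hX,\ \frac{hXV}{s},\ 2hX(1-|V|)\Big),\qquad h=\Big(\frac{(\beta+1)s}{2^{\beta+1}q_0}\Big)^{\frac1{\beta+1}}.$$
Here $X$ and $V$ are independent, $\mathbb P(X>t)=\exp(-t^{2\kappa+3})$ for $t\ge0$, and $V$ has density $\frac\beta2(1-|v|)^{\beta-1}$ on $(-1,1)$.

**Theorem 2.** If $\kappa>0$, then (A) holds. If there is no flat edge, then $\tau_n/|\ell_n|\to\infty$ in probability.

**Theorem 3.**

(a) If $\kappa<-1/2$, there is no flat edge.

(b) Let $\kappa\le0$. Every admissible density with exponent $\kappa$ is an $L^1$-limit of admissible densities with exponent $\kappa$ that have no flat edge.

Combining these with [1, Theorem 2.4] identifies the threshold.

**Corollary.** The following are equivalent:

1. $\kappa>0$.
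2. Every admissible density with exponent $\kappa$ has a flat edge.
3. Every admissible density with exponent $\kappa$ satisfies (A).

For $-1/2\le\kappa\le0$ we do not decide every individual density. In particular, the uniform density remains open. Proposition 9 gives a sufficient condition for the absence of a flat edge in this range.

The condition $\kappa>0$ is equivalent to $\mathbb E\,d(0)^{-2}<\infty$. Inverse second moments play the same role in exactly solvable models with columnar disorder [3, 6].

Two ideas below are adapted from [1, Section 4]: cutting a path at its cheapest edges first, and taking a union bound over deleted time intervals. The variance bound in Section 6 follows the random-modification method of Lember and Matzinger [4]. The coarse graining there is in the spirit of Alexander [2].

## 2. Preliminaries

We write "whp" for "with probability tending to one". The symbols $\mathbb P_B,\mathbb E_B$ denote probability and expectation given $F$. Positive constants $c,C$ may change from line to line. Non-integer lengths are rounded down unless stated otherwise.

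### Costs

Put $a(x)=1-|F(x)|$. A step that ends at $x$ at time $t$ *costs* $1+B(t)F(x)\in[a(x),2]$. The cost equals $a(x)$ when $B(t)=-\operatorname{sgn}F(x)$, which we call the *favourable sign* of $x$. The cost $H(\gamma)$ of a path is its action plus its duration.

A *crossing* of $I=[x,y]$ is a path from $x$ to $y$ that stays in $I$. We write $|I|=y-x$. A path that goes from the left of $I$ to the right of $I$ contains a *canonical crossing*. It ends at the first visit to $y$ and starts at the last earlier visit to $x$. Canonical crossings of intervals with disjoint interiors use disjoint sets of steps.

Let $b$ be a finite word of signs.

* $D_{x,y}(b)$ is the least cost of a path from $x$ to $y$ that uses exactly the signs $b$.
* $Y_I(b)$ is the least cost of a crossing of $I$ that uses some consecutive subword of $b$. We write $Y_L=Y_{[0,L]}$.

A number $U$ in place of $b$ stands for the word $B(1),\dots,B(U)$. Flipping one sign changes $D$ and $Y$ by at most $2$.

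We use two concentration inequalities for uniform random signs.

* **McDiarmid [5].** Suppose a function of $t$ signs changes by at most $K$ under one flip. Then it deviates from its mean by more than $z$ with probability at most $2\exp(-2z^2/(K^2t))$.
* **Talagrand [7, Theorem 4.1.1].** Let $\mathcal A\subset\{\pm1\}^U$ have measure at least $1/2$. Consider the words $b$ for which there is a set $Q$ of at most $N$ positions such that every $b'\in\mathcal A$ differs from $b$ in at least $z$ positions of $Q$. These words have measure at most $2\exp(-z^2/(4N))$.

For $\mu\ge1$ put $g(\mu)=\mu(1-\Lambda(1/\mu))$. This function is continuous and nonincreasing, and $g(\infty)=s$. **There is a flat edge if and only if $g(\mu)=s$ for some finite $\mu$.** By [1, Lemma 4.1] and subadditivity,
$$\frac{D_{0,\pm L}(\lceil\mu L\rceil)}{L}\to g(\mu)\ \text{ a.s. and in }L^1,\qquad \mathbb ED_{0,L}(U)\ge Lg(U/L).\tag{1}$$

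### Waiting

A path *waits* on the edge $x$ by always stepping to the cheaper endpoint. The costs of the two signs are then nonnegative and sum to $d(x)$. So waiting costs at most $d(x)$ per step. Adjusting the last step gives
$$D_{y,y'}(b)\le2+|b|\,d(x)\qquad(y,y'\in\{x,x+1\},\ |b|\ge1).\tag{2}$$
Hence, for every word with $|b|\le T$,
$$D_{x,x}(b)\le\omega_x(T):=\min_y\big(4|y-x|+2+Td(y)\big).$$
Alternate edges are independent, so $\mathbb E\min_{0\le y<L}d(y)\le CL^{-1/\beta}$. It follows that $\mathbb E\omega_x(T)\le CT^\zeta$. Also,
$$D_{0,L}(b)\le Y_L(b)+\omega_0(|b|)+\omega_L(|b|).\tag{3}$$

**Lemma 4.** Suppose $U\ge L$, $U/L\to\mu\in[1,\infty]$ and $U=o(L^{1+1/\beta})$. Then $Y_L(U)/L\to g(\mu)$ in $L^1$.

*Proof.* By (1) and the continuity of $g$, $\limsup Y_L(U)/L\le g(\mu)$ almost surely. By (1) and (3), $\mathbb EY_L(U)\ge Lg(U/L)-CU^\zeta$, and $U^\zeta=o(L)$. Since $0\le Y_L(U)\le2L$, the claim follows. ∎

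### Pieces

**Lemma 5.** Give the edges arbitrary real weights. Every crossing of $[x_0,x_1]$ can be cut into consecutive *pieces*, indexed by $x_0\le x<x_1$, such that piece $x$ goes from $x$ to $x+1$ and uses no edge of smaller weight than the edge $x$.

*Proof.* Let $x$ be an edge of least weight. Cut the path at its first visit to $x$ and at its last visit to $x+1$. The middle part is piece $x$. The other two parts are crossings of $[x_0,x]$ and $[x+1,x_1]$, and each has no steps if its interval is a point. Now use induction. ∎

We write $T_x$ and $h_x$ for the duration and cost of piece $x$. The weight is $d$ unless stated otherwise.

For $1\le m\le t$ let $\mathcal E(t,m)=m\log(et/m)$. This is increasing in $m$ and lies between $\log(et)$ and $t$. There are at most $\binom tm^2\le e^{2\mathcal E(t,m)}$ families of $m$ disjoint nonempty intervals in $\{1,\dots,t\}$.

**Lemma 6.** Almost surely, the following holds for all large $t$. Take $m$ paths with disjoint nonempty sets of steps in $\{1,\dots,t\}$ and total duration $\Theta$. If they use only edges with $d\ge u$, where $u\le2$, then their total cost is at least
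$$u\big(\Theta/5-C\mathcal E(t,m)\big).$$

*Proof.* Two consecutive steps of one path with different signs cost at least $u$ together. Each step belongs to at most two such pairs. For fixed time intervals, the number of these pairs is $\mathrm{Bin}(\Theta-m,1/2)$. By Hoeffding's inequality, it is less than $0.4(\Theta-m)-z$ with probability at most $e^{-0.8z}$. Take $z=7\mathcal E(t,m)$, sum over the families and over $m$, and apply the Borel–Cantelli lemma. ∎

## 3. Polynomially much time does not help

**Proposition 7.** For every $K>1$, $Y_L(L^K)/L\to s$ in probability.

*Proof.* The upper bound follows from Lemma 4. For the lower bound, fix $\eta>0$ and an integer $J\ge10/\eta$. Choose
$$0<\alpha_0<\dots<\alpha_J<1/\beta\qquad\text{with}\qquad\alpha_j<\beta\alpha_{j+1}.$$
Put $\epsilon_j=L^{-\alpha_j}$ and $U=L^{1+\alpha_J}\log^2L$. By Markov's inequality and Lemma 4, whp $F$ has the following two properties.

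* For each $j$, the number $m_j$ of edges in $[0,L]$ with $d\le\epsilon_j$ is at most $L^{1-\beta\alpha_j}\log L$.
* The set $\mathcal A=\{b\in\{\pm1\}^U:Y_L(b)\ge(s-\eta)L\}$ has measure at least $1/2$.

Fix such an $F$. Suppose that a crossing within time $[0,L^K]$ costs at most $(s-3\eta)L$, and cut it into pieces. By Lemma 6 we may assume that $T_x\le5h_x/d(x)+C\log L$ for all $x$. By the pigeonhole principle there is $j<J$ such that the pieces with $\epsilon_{j+1}<d(x)\le\epsilon_j$ cost at most $L/J$ in total.

From $B(1),B(2),\dots$, delete the signs that precede the crossing. Also delete all but the last sign of each piece with $d(x)\le\epsilon_{j+1}$. Let $b$ consist of the first $U$ remaining signs. The shortened pieces fit within $b$. Let $Q$ be the set of positions in $b$ occupied by pieces with $d(x)>\epsilon_j$. Then $|Q|\le CL^{1+\alpha_j}$.

Given any $b'\in\{\pm1\}^U$, keep the pieces with $d(x)>\epsilon_j$ and replace all the others by the waiting paths of (2). The replacements cost at most $5L/J+Cm_j\log L\le\eta L$. Hence
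$$Y_L(b')\le(s-2\eta)L+2\,\#\{i\in Q:b_i\ne b_i'\}.$$
So every $b'\in\mathcal A$ differs from $b$ in at least $\eta L/2$ positions of $Q$.

For a fixed set of deleted times, $b$ is uniform. By Talagrand's inequality, the last property then has probability at most $2\exp(-cL^{1-\alpha_j})$. There are at most $\exp(CL^{1-\beta\alpha_{j+1}}\log^2L)$ possible deleted sets. Since $\alpha_j<\beta\alpha_{j+1}$, the union bound over these sets and over $j$ tends to zero. ∎

## 4. The free endpoint

In this section
$$L=n^\zeta,\qquad\epsilon=L/n=L^{-1/\beta},\qquad H_n=n+A_n^*.$$

**Lemma 8.** Fix $R>0$ and $\delta\in(0,1)$. Whp the following hold for every time interval in $[0,2n]$, where $T$ denotes its length.

(i) Let $u\le\epsilon\log n$. Every path on this time interval that stays in $[-RL,RL]$ and uses only edges with $d\ge u$ costs at least $(1-\delta)uT/2-1$.

(ii) If $d(x)\le\epsilon\log n$, then waiting on the edge $x$ and ending at the starting site costs at most $(1+\delta)d(x)T/2+3$.

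*Proof.* Let $k=\lceil\log^2n\rceil$. Whp every $k$ consecutive signs up to time $2n$ contain each sign at least $(1-\delta)k/2$ times. This gives (ii).

We have $\mathbb P(a(0)\le v)\le Cv^{\beta/2}$. So whp no three consecutive sites of $[-RL,RL]$ all have $a\le k\epsilon\log n$.

Consider the sites at which $k$ consecutive steps of the path end. If there are at least three, one of the steps costs more than $ku$. If there are at most two, the least costs of the two signs on these sites sum to at least $u$. In both cases the $k$ steps cost at least $(1-\delta)ku/2$. Summing over disjoint groups of $k$ steps gives (i). ∎

### Proof of Theorem 1

Let $\Phi(x)=s|x|+nd(x)/2$, and let $x_n$ minimize $\Phi$. The expected number of $|x|\le RL$ with $d(x)\le y\epsilon$ is $O(Ry^\beta)$, so the Poisson convergence of [1] extends to the closed half-plane.

Hence $(x_n/L,d(x_n)/\epsilon)$ converges in law to the Poisson point that minimizes $s|x|+y/2$. The gap between the two smallest values of $\Phi/L$ also converges in law, to a positive random variable.

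In the coordinates $t=s|x|+y/2$ and $v=sx/t$, the Poisson intensity is
$$\frac{2^{\beta+1}q_0}{s}\,t^\beta\,dt\cdot\frac\beta2(1-|v|)^{\beta-1}\,dv.$$
So the minimizing point has $(t,v)$ distributed as $(hX,V)$. It remains to prove
$$\Phi(\ell_n)-o_P(L)\le H_n\le\Phi(x_n)+o_P(L).\tag{4}$$
Indeed, (4) and the gap imply that $H_n=\Phi(x_n)+o_P(L)$ and that $\ell_n=x_n$ whp.

*Upper bound.* Go optimally to $x_n$ in time $\lceil\mu|x_n|\rceil$ and then wait. Apply (1) and Lemma 8(ii), and let $\mu\to\infty$ and $\delta\to0$.

*Lower bound.* Fix a small $\delta>0$. Each visited site $x\ne0$ contributes at least $a(x)$ to $H_n$. By the upper bound, the law of large numbers and Lemma 8(i), there is $R\ge1$ such that, with probability at least $1-\delta$ for large $n$,
$$H_n\le RL,\qquad\operatorname{Range}(\gamma_n^*)\subset[-RL,RL],\qquad d(\ell_n)\le R\epsilon.\tag{5}$$

Put $A=R^2/\delta$ and divide $\mathbb Z$ into cells of length $\eta L$. Call a cell *clean* if all its edges have $d\ge A\epsilon$. The unclean cells in $[-RL,RL]$ have expected total length at most $CRA^\beta\eta L$. Choose $\eta<\delta$ so small that this length is at most $\delta L$ with probability at least $1-\delta$.

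Work on these events. Apply Proposition 7, or its mirror image, to the boundedly many cells. Whp the canonical crossings of the clean cells between $0$ and $\ell_n$ cost at least $s|\ell_n|-3\delta L$ in total. By Lemma 8(i) and (5), their total duration is at most $3Rn/A=3\delta n/R$.

The rest of $\gamma_n^*$ consists of boundedly many paths that use only edges with $d\ge d(\ell_n)$. By Lemma 8(i), with $\delta/R$ in place of $\delta$, they cost at least
$$(1-4\delta/R)\,nd(\ell_n)/2-O(1)\ge nd(\ell_n)/2-3\delta L.$$
Since $\delta$ is arbitrary, (4) follows. ∎

### Proof of Theorem 2

Whp $\ell_n=x_n$, and $x_n$ depends only on $F$. Write $\ell=x_n$. We treat the case $\ell>0$; the other case is its mirror image. The variables $\ell/L$ and $d(\ell)/\epsilon$ are tight in $(0,\infty)$.

**Suppose there is no flat edge.** Let $M$ be a positive integer and suppose $\tau_n\le M\ell$. By (1) and (2), the cost up to time $\tau_n$ is at least
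$$D_{0,\ell}(M\ell)-2-M\ell\, d(\ell)=g(M)\ell-o_P(L).$$
By Lemma 8(i), the remaining cost is at least $nd(\ell)/2-o_P(L)$. Since $g(M)>s$, (4) shows that $\mathbb P(\tau_n\le M|\ell_n|)\to0$.

**Suppose $\kappa>0$.** Choose $\beta'<\beta$ and $\theta\in(0,1)$ with $\theta\beta'>2$. By the ergodic theorem, whp
$$\sum_{0\le x<\ell}d(x)^{-\beta'}\le C\ell.\tag{6}$$

Given $t\ge\ell$, delete at most $m$ intervals of $\{1,\dots,t\}$ from $B(1),B(2),\dots$. Let $b$ consist of the first $t$ remaining signs. Apply McDiarmid's inequality given $F$, and take a union bound. Whp, for all $t\ge\ell$, all $1\le m\le t$ and all such deletions,
$$|D_{0,\ell}(b)-D_{0,\ell}(t)|\le C\sqrt{t\,\mathcal E(t,m)}.\tag{7}$$

Now take $t=\tau_n$. The path $\gamma_n^*|_{[0,t]}$ attains $D_{0,\ell}(t)$. It consists of a loop at $0$ followed by a crossing of $[0,\ell]$. Cut the crossing into pieces, and count the loop, if nonempty, as one more piece.

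Take any $m$ pieces, with total duration $\Theta$ and total cost $\Sigma$. Shorten each to one step, deleting the loop entirely if it is among them. Fill the time saved by waiting on the edge $\ell$. By (7) and Lemma 8(ii),
$$\Sigma\le(1+\delta)\,d(\ell)\,\Theta/2+C\sqrt{t\,\mathcal E(t,m)}.\tag{8}$$

First apply (8) to the loop together with the pieces that have $d(x)\le\epsilon\log n$. Whp there are at most $(\log n)^{\beta+1}$ of them. Fix $\eta>0$. By (5) and the Poisson limit, there are $R$ and $\delta\le1/4$ such that, with probability at least $1-\eta$, the path stays in $[-RL,RL]$ and every edge used before $\tau_n$ has $d\ge(1+4\delta)d(\ell)$. Lemma 8(i) then gives
$$\Sigma\ge(1+2\delta)\,d(\ell)\,\Theta/2-m.$$
So the total duration of this group is at most
$$\frac{C\sqrt t\,(\log n)^C}{\delta\,d(\ell)}\le\sqrt{t\ell}.$$
The last inequality holds whp because $1/\beta<1/2$.

Next, for $u=1,\frac12,\frac14,\dots$, apply (8) to the remaining pieces with $d(x)\in(u,2u]$. Let $m_u$ be their number and $\Theta_u$ their total duration. By (6), $m_u\le C\ell u^{\beta'}$. Whp every nonempty group has $u\ge10d(\ell)$. Lemma 6 and the bound $\mathcal E(t,m)\le Cm^\theta t^{1-\theta}$ give
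$$\Theta_u\le\frac Cu\sqrt{t\,\mathcal E(t,m_u)}\le Ct\,(\ell/t)^{\theta/2}\,u^{\theta\beta'/2-1}.$$

Summing over all groups gives $1\le(\ell/t)^{1/2}+C(\ell/t)^{\theta/2}$, where $C$ does not depend on $\eta$. So $t<M\ell$ for a constant $M$ independent of $\eta$. This proves (A). ∎

## 5. Proof of Theorem 3(a)

Here $\beta<1$. Suppose that $g(M)=s$ for some integer $M$. We define low quantiles of the cost of an optimal path on blocks of each scale. Step 1 shows that a weighted average of these quantiles cannot exceed the mean cost. Steps 2–4 show that the quantiles do exceed it at every large scale.

Let $n$ be a power of $2$, and let $\gamma$ attain $D_{0,n}(Mn)$. For $I\subset[0,n]$, let $G(I)$ be the cost of $\gamma$ between its first visits to the two ends of $I$. Then $G$ is nonnegative and additive, and $\mathbb EG([0,n])\le sn+o(n)$.

In each interval $[i2^k,(i+1)2^k)\subset[0,n)$, mark the site at which $d$ is least. The marks cut $[0,n]$ into *$k$-blocks*, each of length at most $2^{k+1}$. Each $(k+1)$-block is a union of at most three $k$-blocks, its *children*.

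Let $p_k=k^{-2}$. For a $k$-block $I$, let $v_k(I)\ge0$ be the least $p_k$-quantile of $G(I)$ given $F$. Thus
$$\mathbb P_B\big(G(I)<v_k(I)\big)\le p_k\le\mathbb P_B\big(G(I)\le v_k(I)\big).$$
Let $V_k(I')$ be the sum of $v_k$ over the $k$-blocks in $I'$, and put $V_k=V_k([0,n])$.

### Step 1. An averaging inequality

Take large integers $k_0<k_1$. Put $\lambda_k=3p_{k-1}$ for $k_0<k\le k_1$, and define $\lambda_{k_0}\ge1/2$ by $\sum_{k=k_0}^{k_1}\lambda_k=1-p_{k_1}$. We claim that
$$\mathbb E_BG([0,n])\ge\sum_{k=k_0}^{k_1}\lambda_kV_k.\tag{9}$$

We prove the following statement by induction on $k$. If $I$ is a $k$-block and the event $\mathcal A\subset\{G(I)\ge v_k(I)\}$ has $\mathbb P_B(\mathcal A)=\sum_{j=k_0}^k\lambda_j$, then
$$\mathbb E_B[G(I);\mathcal A]\ge\sum_{j=k_0}^k\lambda_jV_j(I).$$

This is immediate for $k=k_0$. For $k>k_0$, the event that some child $I'$ has $G(I')<v_{k-1}(I')$ has probability at most $\lambda_k$. Since $\mathbb P_B$ has no atoms, there is $\mathcal A'\subset\mathcal A$ that avoids this event and satisfies $\mathbb P_B(\mathcal A\setminus\mathcal A')=\lambda_k$. Use $G(I)\ge v_k(I)$ on $\mathcal A\setminus\mathcal A'$, and apply the induction hypothesis to each child on $\mathcal A'$.

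For $k=k_1$, a suitable event $\mathcal A$ exists for every block. Since $G\ge0$, (9) follows.

We will show that
$$\liminf_{n\to\infty}\mathbb EV_k/n>s\qquad\text{for every large }k.\tag{10}$$
Then (9) gives
$$s\ge(1-p_{k_1})s+\tfrac12\Big(\liminf_n\mathbb EV_{k_0}/n-s\Big),$$
which is false for large $k_1$. So it suffices to prove (10).

Fix a large $k$ and write $L=2^k$, $p=p_k$, $v=v_k$. Constants below do not depend on $k$, and $n$ is large in terms of $k$.

### Step 2. The time needed to find a cheap crossing

Let $\sigma_I(y)=\min\{U:Y_I(U)\le y\}$, which is a stopping time. Independent trials on disjoint time windows give
$$\mathbb E_B\sigma_I(y)\le U/\mathbb P_B\big(\sigma_I(y)\le U\big).\tag{11}$$
Put $\theta_I=\mathbb E_B\sigma_I(v(I))<\infty$. By (11), $\mathbb E_Be^{-\lambda\sigma_I(v(I))}\le1/(\lambda\theta_I)$ for all $\lambda>0$.

Suppose that $m\ge1$ blocks have $\theta_I\ge\theta$. With $\mathbb P_B$-probability at least $p/2$, at least $r=\lceil pm/2\rceil$ of them satisfy $G(I)\le v(I)$.

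If this holds for $r$ given blocks, then their stopping times, run one after another, finish by time $Mn$. By the strong Markov property and the exponential Markov inequality with $\lambda=r/(Mn)$, this has probability at most $(eMn/(r\theta))^r$. Therefore
$$\frac p2\le\binom mr\Big(\frac{eMn}{r\theta}\Big)^r\le\Big(\frac{4e^2Mn}{p^2m\theta}\Big)^r.$$
Either the last base exceeds $1/2$, or $2^r\le2/p$. Thus
$$\#\{I:\theta_I\ge\theta\}\le Cnk^4/\theta+O_k(1).\tag{12}$$

Fix $\delta\in(0,1)$ with $1+2\delta<1/\beta$. Call a block *exceptional* if $\theta_I>L^4$, or if its left end $z$ has $d(z)>L^{-1-2\delta}$. A given mark has the latter property with probability at most $\exp(-cL^c)$. So the expected number of exceptional blocks is $O(nL^{-3})$. By (12) and a dyadic sum, the other blocks satisfy $\sum\theta_I\le Cnk^5$.

### Step 3. A slightly cheaper crossing

Put $\eta=L^{-\delta}$. Call a site $y$ *small* if $\min(|F(y)|,a(y))<\eta$. Call a non-exceptional block *good* if $|I|\ge L/2$, $\theta_I\le Lk^5$, and it contains at most $L/k^3$ small sites.

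Of any two consecutive interior blocks, at least one has length at least $L/2$. A site is small with probability $O(L^{-c})$. Together with (12), this shows that the expected number of good blocks is at least $n/(4L)$.

We claim that every good block satisfies
$$\mathbb E_B\,\sigma_I\big(v(I)-\eta\big)\le CLk^{19}.\tag{13}$$

Let $U=2Lk^5$ and $m=\lceil L/k^2\rceil$. Cut a crossing of $I$ at its first visits to the successive sites. Call the segment that ends at $y$ *perfect* if it is a single step with the favourable sign of $y$.

The starting time, the set of imperfect segments and their durations determine the times of all perfect steps. So the probability that some crossing within $[0,U]$ has fewer than $m$ imperfect segments is at most
$$(U+1)(2LU+1)^m\,2^{-(L/2-m)},$$
which tends to $0$ as $k\to\infty$. By Markov's inequality, $\mathbb P_B(Y_I(U)\le v(I))\ge1/2$. Hence at least a third of the words $b\in\{\pm1\}^U$ admit a crossing of cost at most $v(I)$ with at least $m$ imperfect segments.

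At least $m/2$ of these segments last at most $4U/m$ steps and have neither $y-1$ nor $y$ small. Each of them costs at least $a(y)+\eta$, because it is either one step with the wrong sign or contains a step that ends at $y-1$.

Choose one such segment. Move all but its last sign to the end of the word, and make that last sign favourable. The new word $b'$ has $Y_I(b')\le v(I)-\eta$. We can recover $b$ and the segment from $b'$, one position, one duration and one sign. Therefore
$$\mathbb P_B\big(Y_I(U)\le v(I)-\eta\big)\ge\frac13\cdot\frac{m/2}{2U\cdot4U/m}\ge ck^{-14}.$$
Now (11) gives (13).

### Step 4. Proof of (10)

Build a path from $0$ to $n$ one block at a time. Cross each exceptional block at full speed, at cost at most $4L$.

At any other block $I=[z,z']$, read fresh signs until they first complete a crossing of cost at most $v(I)$, or at most $v(I)-\eta$ if $I$ is good. Wait on the edge $z$ until that crossing starts, and then follow it. Its first step ends in $\{z,z+1\}$, so this step can be taken from either end of the edge. Thus waiting costs at most $d(z)$ per step, with no additive constant.

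The expected duration is at most $Cnk^{19}$. By Lemma 4 with $U=n\log n$, the expected cost is therefore at least $sn-o(n)$. By construction it is at most
$$\mathbb EV_k-\frac n4L^{-1-\delta}+CnL^{-2}+Cnk^{19}L^{-1-2\delta}.$$
For large $k$ the negative term dominates the last two. This proves (10) and Theorem 3(a). ∎

## 6. A criterion for $\kappa\le0$

Define
$$s_*=\inf\big\{\mathbb ED_{0,R}(w)/R:\ R\ge1,\ w\text{ a deterministic word with }|w|\ge R\big\}.$$
Averaging over $w$ shows that $s_*\le s$. Strict inequality means that some periodic sign sequence is cheaper than the random one.

**Proposition 9.** If $\kappa\le0$ and $s_*<s$, there is no flat edge.

Suppose to the contrary that there is one. Throughout this section, $\mu$ is the least number in $[1,\infty)$ with $g(\mu)=s$. We first show that optimal crossings with little spare time move at almost constant speed.

**Lemma 10.** For every $\delta\in(0,1)$ there are $N,A,c>0$ such that, for large $\ell$, the following holds with probability at least $1-e^{-c\ell}$.

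Let $U\in[(\mu+\delta)\ell,(\mu+2\delta)\ell]$, and let $\gamma$ attain $Y_\ell(U)$. Then at least $(1-\delta)\ell/N$ of the cells $[iN,(i+1)N]\subset[0,\ell]$ are *regular*, meaning that their canonical crossings have cost at least $(s-\delta)N$ and duration in $[(\mu-\delta)N,AN]$.

*Proof.* Let $\delta_1=g(\mu-\delta)-s>0$ if $\mu-\delta\ge1$, and let $\delta_1=1$ otherwise. Take $\eta=\delta\delta_1/20$ and an integer $A\ge(\mu+2)/\eta$.

Call a pair $(i,j)$ *bad* if cell $i$ has a crossing that starts during $[jN,(j+1)N)$ and has either

* duration at most $AN$ and cost less than $(s-\eta)N$, or
* duration less than $(\mu-\delta)N$ and cost less than $(s+\delta_1/2)N$.

Apply Lemma 4 to boundedly many time windows and use the continuity of $g$. This shows that the probability $\pi_N$ that a pair is bad tends to $0$ as $N\to\infty$.

The canonical crossings of $\gamma$ give pairs $(i,j_i)$ with $j_i$ strictly increasing. For a fixed such sequence, the events indexed by one residue class of $i$ modulo $A+1$ are independent. So the probability that some sequence has at least $\eta\ell/N$ bad pairs is at most
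$$2^{(\mu+3)\ell/N+1}\,\pi_N^{\eta\ell/(N(A+1))}.$$
This is exponentially small in $\ell$ once $N$ is large.

Next, concatenate optimal paths of duration $\lceil\mu N\rceil$ across the cells. Their costs are bounded and finitely dependent, with mean $(s+o_N(1))N$. So, for large $N$, we have $H(\gamma)\le(s+\eta)\ell$ except with exponentially small probability.

At most $\eta\ell/N$ cells take longer than $AN$. Discard these and the cells with bad pairs. Suppose that $f\ell/N$ of the others take less than $(\mu-\delta)N$. Then
$$s+\eta\ge(1-3\eta)(s-\eta)+f\delta_1/2,$$
so $f\le\delta/2$. All the remaining cells are regular. ∎

On this event, the regular crossings occupy all but $(\mu+3)\delta\ell$ of the $U$ steps.

**Lemma 11.** There are $\delta_0,c_1,M>0$ such that, for large $\ell$, with probability at least $1-\ell^{-3}$ over $F$,
$$\mathbb E_BY_\ell(M\ell)\le\mathbb E_BY_\ell\big((\mu+\delta_0)\ell\big)-c_1\sqrt\ell.\tag{14}$$

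*Proof.* Choose $R$ and $w$ with $s':=\mathbb ED_{0,R}(w)/R<s$. Take $\delta=\delta_0$ small in terms of $s-s'$, $|w|$ and $\mu$. Take $N,A$ from Lemma 10, and put $M=\lceil2\mu+4\rceil$.

Let $W$ be the concatenation of $K$ copies of $w$, and let $K'=K|w|$. Put
$$\xi_x=\max_{|y-x|\le K}\big(D_{x,y}(W)-s'|y-x|\big)^+\le2K'.$$
We claim that $\mathbb E\xi_0=o(K)$. To go from $x$ to $y$, make jumps of length $R$, using one copy of $w$ for each. Finish at full speed, and spend the remaining time at cost at most $\omega_y(K')$. The law of large numbers controls the jumps uniformly in $y$. Also $\max_{|y|\le K}\omega_y(K')=o_P(K)$, since for fixed $\eta>0$, whp every subinterval of $[-K,K]$ of length $\eta K$ contains an edge with $d\le\eta$. This proves the claim.

Fix $K\ge AN/\delta$ with $\mathbb E\xi_0\le\delta K/(2AN)$. The $\xi_x$ are bounded and finitely dependent. So, except with exponentially small probability, $F$ has the following two properties.

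* $\sum_{x=0}^\ell\xi_x\le\delta K\ell/(AN)$.
* The event of Lemma 10 has $\mathbb P_B$-probability at least $1-1/\ell$.

Fix such an $F$. If $\mathbb E_BY_\ell(U)$ drops by at least $\sqrt\ell$ as $U$ runs through $[(\mu+\delta)\ell,(\mu+2\delta)\ell]$, we are done. Otherwise there are $U$ and $U'=U+K'-K$ in this range with
$$\mathbb E_BY_\ell(U)-\mathbb E_BY_\ell(U')=O(\ell^{-1/2}).\tag{15}$$

For $0\le t\le U-K$, form a word $B^t$ of length $U'$ from $B(1),\dots,B(U)$ by replacing the signs at times $t+1,\dots,t+K$ with $W$. Let $\gamma$ attain $Y_\ell(U)$, and put $\Delta_t=Y_\ell(B^t)-Y_\ell(U)$.

We always have $\Delta_t\le2K'$. We have $\Delta_t\le0$ if $\gamma$ uses none of the replaced signs. Apart from at most $2K$ values of $t$, the only other case is that $\gamma$ uses all of them. In that case
$$\Delta_t\le s'|\gamma(t+K)-\gamma(t)|+\xi_{\gamma(t)}-H(\gamma|_{[t,t+K]}).$$
We sum the three terms over these $t$, on the event of Lemma 10. In the next three bounds, $C$ depends only on $\mu$ and $|w|$.

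* A regular crossing meets at most $K+AN$ windows $(t,t+K]$ and contributes at most $N$ to each displacement. Any other step lies in at most $K$ windows. So the displacements sum to at most $(1+C\delta)K\ell$.
* Regular crossings take at most $2AN$ steps from any one site. So $\sum_t\xi_{\gamma(t)}\le C\delta K\ell$.
* The window costs sum to at least $K(1-\delta)(s-\delta)\ell-4K^2$.

By the choice of $\delta$, it follows that $\sum_t\mathbb E_B\Delta_t\le-c\ell$.

Let $Z$ count the occurrences of $W$ in $B(1),\dots,B(U')$. The word $B^t$ is a uniform word conditioned to contain $W$ just after position $t$. So, by (15),
$$\operatorname{Cov}_B\big(Y_\ell(U'),Z\big)=2^{-K'}\sum_t\big(\mathbb E_B\Delta_t+O(\ell^{-1/2})\big)\le-c\ell.$$
Since $\operatorname{Var}Z=O(\ell)$, we get $\operatorname{Var}_BY_\ell(U')\ge c\ell$. By McDiarmid's inequality, the fourth central moment of $Y_\ell(U')$ is $O(\ell^2)$.

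Let $Y,Y'$ be independent copies of $Y_\ell(U')$ given $F$. Hölder's inequality yields $\mathbb E_B|Y-Y'|\ge c\sqrt\ell$. Choosing the better of two disjoint time windows gives
$$\mathbb E_BY_\ell(2U')\le\mathbb E_B\min(Y,Y')\le\mathbb E_BY_\ell(U')-c\sqrt\ell.$$
Since $Y_\ell(\cdot)$ is nonincreasing, this proves (14). ∎

### Proof of Proposition 9

Put $\rho=\min(1,c_1/(12M))$. We choose $\eta$ small, then $\delta$ small, then $L$ large, and finally let $m\to\infty$. The constants $c,C$ do not depend on these four parameters.

Let $n=(2m+1)L$. For $0\le i\le m$, let $z_i$ minimize $d$ on $[2iL,(2i+1)L)$. Put $I_i=[z_{i-1},z_i]$, so that $L\le|I_i|\le3L$. Since $\beta\le2$,
$$\mathbb Ed(z_i)\le CL^{-1/2},\qquad\mathbb P\big(d(z_i)\le\rho L^{-1/2}\big)\ge c.\tag{16}$$

Call $I_i$ *special* if both its ends have $d\le\rho L^{-1/2}$ and (14) holds for the interval $I_i$. There are $L^2$ possibilities for $I_i$, so (14) fails for it with probability at most $1/L$. By (16) and the law of large numbers, whp at least $cm$ of the intervals are special.

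**A timetable with small entropy.** Let $\gamma$ attain $Y_n(\lceil(\mu+\delta)n\rceil)$. Let $t(x)$ be the time of its first visit to $x$, and put $\psi_i=t(z_i)-\lfloor\mu z_i\rfloor$.

Apply Lemma 10, with $L$ much larger than $N/\delta$. Each regular cell inside $I_i$ contributes at least $(\mu-\delta)N$ to $t(z_i)-t(z_{i-1})$. So $\sum_i(\psi_i-\psi_{i-1})^-\le C\delta n$. Also $\psi_m-\psi_0\le C\delta n$. Hence, whp,
$$\sum_i|\psi_i-\psi_{i-1}|\le C\delta n.$$

Let $r=\lfloor\eta L\rfloor$, and round every $\psi_i$ down to a grid $o+r\mathbb Z$. On average over $o\in\{0,\dots,r-1\}$, rounding preserves the total variation. Choose $o$ for which it does not increase. Adding back $\lfloor\mu z_i\rfloor$ gives integers $t_i\le t(z_i)<t_i+r$ that satisfy
$$t_i-t_{i-1}=\lfloor\mu z_i\rfloor-\lfloor\mu z_{i-1}\rfloor+rk_i\ge|I_i|-r,\qquad k_i\in\mathbb Z,\qquad\sum_i|k_i|\le\frac{C\delta m}\eta,\qquad|t_0|\le Cn.$$
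Given $F$, let $\mathcal T$ be the set of all integer sequences that satisfy these displayed conditions. If $\delta$ is small enough, then $|\mathcal T|\le e^{\eta^2m}$ for large $m$.

For $\mathbf t\in\mathcal T$ put
$$S(\mathbf t)=\sum_{i=1}^mD_{z_{i-1},z_i}\big(B(t_{i-1}+1),\dots,B(t_i+r)\big).$$
For the sequence obtained from $\gamma$, (2), (16) and Lemma 4 give, whp,
$$S(\mathbf t)\le H(\gamma)+4m+2r\sum_id(z_i)\le sn+C\eta m\sqrt L.$$

Each $S(\mathbf t)$ depends on at most $Cn$ signs, and each sign appears in at most two terms. By McDiarmid's inequality and a union bound, whp $S(\mathbf t)\ge\mathbb E_BS(\mathbf t)-C\eta m\sqrt L$ for all $\mathbf t\in\mathcal T$.

So, whp over $F$, there is $\mathbf t\in\mathcal T$ that depends only on $F$ and whose durations $U_i=t_i+r-t_{i-1}$ satisfy
$$\sum_i\mathbb E_BD_{z_{i-1},z_i}(U_i)\le sn+C\eta m\sqrt L.\tag{17}$$

**Improving the timetable.** For small $\delta$, at least $cm$ special intervals have $k_i=0$. For these, $U_i\le(\mu+\delta_0)|I_i|$, provided $\eta<\delta_0/2$. By (2) and (14),
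$$\mathbb E_BD_{z_{i-1},z_i}(M|I_i|)\le\mathbb E_BY_{I_i}(M|I_i|)+4+3M\rho\sqrt L\le\mathbb E_BD_{z_{i-1},z_i}(U_i)-\tfrac12c_1\sqrt L.$$

Replace $U_i$ by $M|I_i|$ for these intervals. Concatenate optimal paths over consecutive time intervals of the resulting lengths, and cover $[0,z_0]$ and $[z_m,n]$ at full speed. By (17), whp
$$\mathbb E_BY_n(Cn)\le sn+(C\eta-c)m\sqrt L+4L.$$
For small $\eta$ this is at most $(s-c')n$, with $c'>0$ independent of $m$. This contradicts Lemma 4. ∎

## 7. Densities with $s_*<s$

Theorem 3(b) follows from Proposition 9 and the next result.

**Proposition 12.** Every admissible $\varrho$ is an $L^1$-limit of admissible densities that have the same exponent and satisfy $s_*<s$.

*Proof.* Fix a small $p\in(0,1/2)$. Fix an even continuous density $\varrho_0$ that is close to $\varrho$ in $L^1$ and is supported in $\{\lambda\le|x|\le1-\lambda\}$ for some $\lambda>0$. For $\eta<\lambda/2$, let $\varrho_\eta$ be an even continuous density supported in $\{\eta\le1-|x|\le2\eta\}$. For $p'\in(0,1)$ put
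$$\tilde\varrho=p\,\varrho_\eta+(1-p)\big((1-p')\varrho_0+p'\varrho\big).$$
This density is admissible with exponent $\kappa$, and $\|\tilde\varrho-\varrho\|_1\le2p+\|\varrho_0-\varrho\|_1$. We will choose $\eta$ and $p'$ so that $s_*<s$ for $\tilde\varrho$. Constants below do not depend on $\eta$ or $p'$.

Label each site *heavy*, *bulk* or *tail* according to whether it is sampled from $\varrho_\eta$, $\varrho_0$ or $\varrho$. A *rest edge* joins two heavy sites of opposite signs. It has $d\le4\eta$.

**Patterns.** A *pattern* $f$ of length $k$ describes $k$ consecutive sites with no rest edge among them. It records their favourable signs and which of them are heavy. Let $P(f)$ be its probability.

Split its sign sequence into maximal runs of equal signs. A word *fits* $f$ if it is obtained from this sequence by lengthening, by arbitrary nonnegative amounts, the runs that contain a heavy site.

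Let $i_1$ be the number of adjacent pairs of equal signs in $f$. Let $i_2$ be the number of runs, other than the last, that contain no heavy site. Put
$$\pi_u(f)=u^{i_1}(1-u)^{i_2}.$$
A stationary Markov sign sequence that repeats its last sign with probability $u$ begins with a word fitting $f$ with probability $\pi_u(f)/2$.

The sum $S_k(\theta,u)=\sum_{|f|=k}P(f)\pi_u(f)^{-\theta}$ is computed by a transfer matrix with three states:

1. The current site is heavy.
2. The current site is not heavy, but its run so far contains a heavy site.
3. The current run so far contains no heavy site.

With $x=\frac12u^{-\theta}$, $y=\frac12(1-u)^{-\theta}$ and $\bar p=1-p$, the matrix is
$$\begin{pmatrix}px&\bar px&\bar p/2\\ px+p/2&\bar px&\bar p/2\\ p(x+y)&0&\bar p(x+y)\end{pmatrix}.$$
It is primitive. So $S_k(\theta,u)\asymp r(\theta,u)^k$, where $r$ is its Perron eigenvalue.

At $\theta=0$ the row sums are $1-p/2,1,1$, so $r<1$. Also $r(1,\frac12)\ge2\bar p>1$. As $r(\cdot,\frac12)$ is strictly increasing, there is a unique $\theta_0\in(0,1)$ with $r(\theta_0,\frac12)=1$.

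At $(\theta_0,\frac12)$ we have $\partial_ux<0$ and $\partial_u(x+y)=0$. Since the Perron eigenvectors are positive, $\partial_ur<0$ there. We can therefore fix $u\in(\frac12,1)$ and $\theta_0<\theta_1<\theta_2<1$ with
$$r(\theta_2,u)<1<r(\theta_1,\tfrac12).\tag{18}$$

**Upper bound on $s_*$.** Cross $[0,n]$ using the Markov signs with parameter $u$. Let $z<z'$ be consecutive rest edges. The sites $z+1,\dots,z'$ form a pattern $f$ of length $k=z'-z$.

If $\pi_u(f)<\eta$, go from $z$ to $z'$ at full speed. Otherwise, read signs until they first complete a word that fits $f$. Wait on the edge $z$ until that word starts, and then follow it to $z'$, spending the extra signs at heavy sites.

Whatever the past, the next signs begin with a fitting word with probability at least $(1-u)\pi_u(f)$. Given that they do, the shortest such word has expected length at most $k/(1-u)$. So the second option takes expected time at most $Ck/\pi_u(f)$. Its cost exceeds $\sum_{z<y\le z'}a(y)$ by at most $4\eta$ per step.

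In both cases, the expected excess cost is at most
$$Ck\min\big(1,\eta/\pi_u(f)\big)\le Ck\,\eta^{\theta_2}\pi_u(f)^{-\theta_2}.$$
Move at full speed before the first rest edge and after the last. The total expected cost is at most
$$n\,\mathbb Ea(0)+Cn\eta^{\theta_2}\sum_kkS_k(\theta_2,u)+O(1),$$
and the series converges by (18). The expected duration is $O(n/\eta)$.

Apply (3) to the first $n\log n$ Markov signs, and choose a realization of this word that is at least as good as the average. Letting $n\to\infty$ gives
$$s_*\le\mathbb Ea(0)+C\eta^{\theta_2}.\tag{19}$$

**Lower bound on $s$.** For a pattern of length $k$, we have $\pi_{1/2}(f)=2^{-j}$ for some $0\le j<k$. By (18), for every large $k$ there is $j$ such that the patterns of length $k$ with $\pi_{1/2}(f)=2^{-j}$ have total probability
$$P_k\ge k^22^{-j\theta_1}.$$
In particular, $j\to\infty$ as $k\to\infty$. Set $\eta=100\cdot2^{-j}$, and take $p'\le1/k$.

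Divide the sites of $[0,n]$ into disjoint cells of $k+2$ sites. Call a cell *hard* if its two end sites are bulk, and its $k$ middle sites include no tail site and form one of these patterns. Whp the number $m$ of hard cells is at least $cnP_k/k$.

Take a crossing of $[0,n]$ within time $n\log n$. Cut it into pieces by Lemma 5, using the edge weights $a^*(x)=\min(a(x),a(x+1))$. Every site visited by piece $x$ has $a\ge a^*(x)$. So its excess cost satisfies
$$\chi_x:=h_x-a(x+1)\ge a^*(x)(T_x-1).$$
We claim that, for small $p'$, whp every such crossing has
$$\sum_x\chi_x\ge\lambda m/j.\tag{20}$$

Suppose that (20) fails. Then in all but at most $m/j$ hard cells, every piece has $\chi_x<\lambda$. In such a cell, consider a piece $x$ that ends at a middle site.

Its last step has the favourable sign, since otherwise $\chi_x\ge2\lambda$. Its other steps, if there are any, each cost less than $\lambda$. So they have favourable signs and avoid bulk sites. They end in an interval of sites that contains $x$ or $x+1$. This interval lies strictly inside the cell, so it consists of heavy sites. These all have the same sign, because there is no rest edge.

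Thus the $k$ pieces that end at the middle sites use a word that fits the pattern of the cell.

Let $x_1<\dots<x_m$ be the left ends of the hard cells, and let $x_0=0$. Let $t_i$ be the starting time of piece $x_i$. Put
$$\Delta_i=t_i-t_{i-1}-(x_i-x_{i-1})\ge0,\qquad a_i=\min_{x_{i-1}\le y\le x_i}a(y).$$
Then $\sum_ia_i\Delta_i\le\sum_x\chi_x\le m$. Given $F$, the number of nonnegative integer sequences $(\Delta_i)$ with this property is at most
$$e^m\prod_i(1-e^{-a_i})^{-1}\le\prod_i\frac{2e}{a_i}\le\Big(\frac{2e}\eta\Big)^m\exp\Big(2\sum_{y=0}^n\log^+\frac\eta{a(y)}\Big).$$
Only tail sites contribute to the last sum, and $\log(1/a)$ is integrable under $\varrho$. So, if $p'$ is small enough in terms of $k$, the last factor is at most $e^m$ whp.

Fix the times $t_i$ and a set of at least $m-m/j$ hard cells. For each of these cells, the signs in $(t_i,t_{i+1}]$ must begin with a fitting word, where $t_{m+1}=\infty$. These events are independent given $F$, and each has probability at most $2^{-j}$. So, for such $F$, (20) fails with probability at most
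$$(n\log n+1)\,(2e^2/\eta)^m\,2^m\,2^{-jm+m}=(n\log n+1)(8e^2/100)^m\to0.$$

By (20), the law of large numbers and Lemma 4,
$$s\ge\mathbb Ea(0)+\frac{cP_k}{kj}\ge\mathbb Ea(0)+c\eta^{\theta_1}.$$
Since $\theta_1<\theta_2$ and $\eta\to0$ as $k\to\infty$, comparison with (19) gives $s_*<s$ for large $k$. ∎
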